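# Counting integral 2-friezes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morier-Genoud proved that there are infinitely many closed integral 2-friezes of each width $m\ge5$. We count those with entries at most $H$. In width 5 they form finitely many orbits under three explicit involutions, and their number is asymptotic to $c(\log H)^2$. In every width $m\ge 6$ their number lies between two positive powers of $H$, and almost all of them are non-unitary.

## 1. Introduction

A *frieze of width $m$* means a closed integral 2-frieze: an array of positive integers $f_{k,j}$ ($0\le k\le m+1$, $j\in\mathbb Z$) with $f_{0,j}=f_{m+1,j}=1$ and
$$f_{k,j-1}f_{k,j+1}=f_{k,j}+f_{k-1,j}f_{k+1,j}\qquad(1\le k\le m).\tag{1}$$
Arrays that differ by a shift of columns are counted separately. We write $q_j=f_{1,j}$ and $r_j=f_{2,j}=q_{j-1}q_{j+1}-q_j$.

A frieze is *unitary* if it is obtained by setting a cluster of the associated cluster algebra equal to $(1,\dots,1)$. Let $h(F)$ be the largest entry of $F$. Let $N_m(H)$ be the number of friezes of width $m$ with $h(F)\le H$, and let $U_m(H)$ be the number of unitary ones.

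### Known results

In widths $1,2,3,4$ there are exactly $5$, $51$, $868$ and $26952$ friezes. The first two counts are in [MOT], and the third is due to Cuntz and Plamondon [BFGST, Appendix]. Width 4 corresponds to Dynkin type $E_8$ [BFGST], where finiteness is due to Gunawan and Muller [GM] and the count to Zhang [Zh].

For $m\ge5$, Morier-Genoud [MG] proved that there are infinitely many friezes by constructing unitary ones. She also gave gluing operations and a non-unitary example, and asked how many non-unitary friezes there are of a given width. I know of no earlier counting theorem or orbit finiteness theorem for $m\geq 5$.

There are related results for other cluster algebras. Felikson and Tumarkin [FT] classify friezes on bordered surfaces. De Saint Germain and Zhang [SZ] prove a trichotomy in rank two, including finiteness of orbits and a $C\log H$ count in certain affine cases. These results do not cover the algebras considered here.

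### New results

In width 5, for $c\in\mathbb Z/3$, define the *move* $\nu_c$ on the first row by
$$(q_{j-1},q_j,q_{j+1})\longmapsto(q_{j+1},\ q_{j-1}q_{j+1}-q_j,\ q_{j-1})\qquad\text{for all }j\equiv c \pmod 3 .$$
These moves are a form of Fraser's braid group action [Fr]. They define an action of $G=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ on friezes of width 5 (Lemma 3).

**Theorem A.** *The friezes of width 5 form finitely many $G$-orbits. There are constants $0<c'<c$ such that, as $H\to\infty$,*
$$N_5(H)\sim c\,(\log H)^2,\qquad U_5(H)\sim c'(\log H)^2 .$$

**Theorem B.** *Let $m\ge6$ and $\gamma_m=\max\left(\frac1{16},\frac1{32}\left\lfloor\frac{m+4}9\right\rfloor\right)$. For every $\varepsilon>0$ and all large $H$,*
$$H^{\gamma_m}\ll_m N_m(H)\ll_{m,\varepsilon}H^{m+\varepsilon},\qquad U_m(H)\le(2+\log_2H)^{4m^2}.$$

Thus the infinite range $m\ge5$ of [MG] splits into two regimes. The proportion of non-unitary friezes tends to a number strictly between 0 and 1 when $m=5$, and tends to 1 when $m\ge6$. Both exponents in Theorem B grow linearly in $m$, but we do not claim that either is sharp. We do not compute the number of orbits in Theorem A.

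## 2. Background

**Polygons.** Put $n=m+4$ and write $[\cdot,\cdot,\cdot]$ for the determinant. An *$n$-gon* is an $n$-periodic sequence $V_i\in\mathbb Z^3$ with $[V_i,V_{i+1},V_{i+2}]=1$ whose terms span, in cyclic order, the $n$ extreme rays of a pointed convex cone.

By [MOT] (see also [MG, §3]), friezes correspond bijectively to $n$-gons modulo $SL_3(\mathbb Z)$, through
$$f_{b-a-2,\,a+b+3}=[V_a,V_{a+1},V_b],\qquad f_{b-a-2,\,a+b+2}=[V_a,V_{b-1},V_b],$$
$$V_i=q_{2i}V_{i-1}-q_{2i-1}V_{i-2}+V_{i-3}.\tag{2}$$
Convexity expresses the positivity of the entries. With $f_{-1,j}=0$, these formulas give
$$f_{k,j+n}=f_{m+1-k,j},\tag{3}$$
$$f_{k+1,j+1}=q_{j+k+1}f_{k,j}-q_{j+k}f_{k-1,j-1}+f_{k-2,j-2}.\tag{4}$$
Shifts and the reflection $j\mapsto-j$ preserve the set of friezes. Hence (4) holds for both parities of $j+k$, and so does its mirror image. A frieze is determined by its first row, and also by two consecutive columns.

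**Clusters.** Put $(a_k,b_k)=(f_{k,0},f_{k,1})$ for odd $k$ and $(a_k,b_k)=(f_{k,1},f_{k,0})$ for even $k$. The quiver $Q_m$ on these $2m$ variables has arrows
$$b_k\to a_k\to a_{k\pm1}\quad(k\text{ odd}),\qquad a_k\to b_k\to b_{k\pm1}\quad(k\text{ even}).$$
Every entry in rows $1,\dots,m$ is a cluster variable of this seed [MOT].

Conversely, *every cluster variable takes a positive integer value on a frieze*. Indeed, the seed is a seed of Plücker coordinates for the Grassmannian $\mathrm{Gr}(3,n)$, with the consecutive minors set to 1. Cluster variables of the Grassmannian are polynomials in the coordinates of the $V_i$ [Sc]. Their coefficients are integers by the Laurent phenomenon and Gauss's lemma, since minors are primitive polynomials. Positivity follows from the exchange relations.

We also use the following theorems.

* **(C1)** Every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster [FZ1, LS].
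* **(C2)** Let $X$ belong to a cluster $\mathcal C$, and let $\operatorname{ord}_XY$ be the least exponent of $X$ in the expansion of $Y$ in $\mathcal C$. Then $\operatorname{ord}_XY\le0$ for every cluster variable $Y\ne X$ [CL].
* **(C3)** The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph [CL].
* **(C4)** A seed whose mutable quiver is of Dynkin type generates finitely many seeds, whatever its frozen variables [FZ2].

## 3. The upper bounds in Theorem B

There are at most $H^m$ choices for column 0. By (1), each $f_{k,1}$ then divides a known positive integer that is at most $2H^2$. The divisor bound gives $N_m(H)\ll H^{m+\varepsilon}$.

**Lemma 1.** *Let $F$ be the unitary frieze of a cluster $\mathcal C$. Every cluster variable with value 1 on $F$ belongs to $\mathcal C$. Moreover $U_m(H)\le(2+\log_2H)^{4m^2}$.*

*Proof.* Let $X\in\mathcal C$ have exchange relation $XX'=B$. Let $Y$ be a cluster variable with $\operatorname{ord}_XY=-d<0$, and let $R$ be the coefficient of $X^{-d}$ in $Y$. Then $R/B^d$ is the coefficient of $X'^d$ in the expansion of $Y$ in the mutated cluster. By (C1) its value on $F$ is at least 1. Since $B(F)=2$,
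$$Y(F)\ge R(F)\ge2^d.\tag{5}$$

If $Y(F)=1$, then $Y$ is a Laurent monomial in $\mathcal C$ by (C1), and its exponents are nonnegative by (5). As $Y$ is not constant, (C2) gives $Y\in\mathcal C$.

Now suppose $h(F)\le H$. By (5) and (C2), the $2m$ integers $\operatorname{ord}_Xa_k,\operatorname{ord}_Xb_k$ lie in $[-\log_2H,1]$. On subtraction-free expressions, $\operatorname{ord}_X$ turns products into sums and sums into minima. So these integers determine $\operatorname{ord}_XY$ for every cluster variable $Y$. By (C2) they therefore determine $X$. Hence at most $(2+\log_2H)^{2m}$ variables $X$ can occur, and $\mathcal C$ consists of $2m$ of them. ∎

## 4. The lower bound in Theorem B

### A polynomial frieze of width 6

Put $x=t^2+1$ and $y=t^2+t+1$. Then
$$x':=\frac{1+y^2}{x}=t^2+2t+2,\qquad y':=\frac{1+x^3}{y}=(t^2+2)(t^2-t+1).\tag{6}$$
This is a curve on the surface $xyz=x^3+y^2+1$, which is shown in [SZ] to have infinitely many orbits of positive integral points. We claim no novelty for (6). Our task is to place this curve inside the friezes of width 6.

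**Proposition 2.** *There is an array $F_t$ with entries in $\mathbb Z[t]$, of degree at most 16, whose values at $t=1,2,\dots$ are distinct friezes of width 6. Its first row contains the constant 1.*

*Proof.* Mutate $Q_6$ successively at
$$a_3,\ a_4,\ a_2,\ b_3,\ a_1,\ a_2,\ b_1,\ a_3,\ a_5 .$$
Mutation commutes with passing to a full subquiver containing the mutated vertex. We may therefore omit $b_2,b_4,b_6$ from the start, and omit each of $b_3,a_1,a_3,a_5$ after its last mutation. The arrows $b_5\to a_5\to a_6$ persist until the last step. The other arrows are as follows.

| after mutating at | arrows |
|---|---|
| (start) | $b_1\to a_1\to a_2\leftarrow a_3\to a_4\leftarrow a_5,\quad b_3\to a_3$ |
| $a_3,a_4,a_2$ | $b_1\to a_1,\quad a_2\to a_1\to a_3,\quad a_4\to a_5\to a_3,\quad a_3\to a_2\to b_3,\quad a_3\to a_4\to b_3,\quad b_3\to a_3$ |
| $b_3$ | $b_1\to a_1,\quad a_2\to a_1\to a_3,\quad a_4\to a_5\to a_3$ |
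| $a_1$ | $b_1\to a_3,\quad a_2\to a_3,\quad a_4\to a_5\to a_3$ |
| $a_2,b_1,a_3$ | $a_4\to a_5,\quad a_5\to a_2,\quad a_5\to b_1$ |

After the mutation at $a_5$, the full subquiver on the five remaining vertices has exactly one arrow from each of $a_4,b_5$ to each of $a_2,b_1,a_6$, and no other arrows.

In this final seed, give $a_2,b_1,a_6$ the value $x$, give $a_4,b_5$ the value $y$, and give the seven omitted vertices the value 1. This defines an array $F_t$ over $\mathbb Q(t)$. Its entries are subtraction-free in $x,y$, so they are positive for real $t$.

Mutating the three vertices of value $x$ replaces each $x$ by $x'$. Mutating instead the two vertices of value $y$ replaces each $y$ by $y'$. By (C1), every entry lies in
$$\mathbb Z[t][1/(xy)]\cap\mathbb Z[t][1/(x'y)]\cap\mathbb Z[t][1/(xy')].$$
This ring is $\mathbb Z[t]$, since no irreducible element of $\mathbb Z[t]$ divides all of $xy$, $x'y$ and $xy'$.

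To find the degrees, put $w=x^3+y^2$, $g=w+x^2$ and $s=(1+g)/x$. Undoing the mutations gives the initial values
$$b_2=b_4=b_6=1,\quad a_6=x,\quad b_5=y,\quad a_5=w,\quad b_1=s,\quad a_1=s^2+g,\quad b_3=ys+g,$$
$$a_2=\frac{a_1b_3+g}{s},\qquad a_4=\frac{wb_3+g}{y},\qquad a_3=\frac{a_2a_4+b_3}{g}.$$
For example, at $t=1$ columns 0 and 1 are $(142,1,10421,1,17,1)$ and $(11,699,54,313,3,2)$.

All leading coefficients are positive, so (1) determines the remaining degrees. The numbers $\frac12\deg f_{k,j}$, for $1\le k\le6$ and $0\le j\le9$, are
$$\begin{matrix}
4&2&1&3&2&2&4&2&2&2\\
0&5&5&0&5&6&2&6&4&2\\
7&3&3&7&4&5&8&3&6&5\\
0&5&5&1&7&6&4&8&4&4\\
3&1&3&5&2&6&6&0&6&6\\
0&1&1&2&4&2&2&4&2&2
\end{matrix}$$
By (3) this accounts for all entries, and $q_{10}=b_6=1$. The friezes are distinct because $a_6=t^2+1$. ∎

### Larger widths

We use the connected sum of [MOT, MG], arranged so that the degrees do not accumulate. Shift $F_t$ so that $q_5=1$. Its 10-gon $(D_a)$ then satisfies $D_3=q_6D_2-D_1+D_0$.

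Fix an $n_0$-gon $(P_i)$. One exists for every $n_0\ge3$: start from a basis and repeatedly replace a vertex $P_i$ by the two vertices $P_{i-1}+P_i,\ P_i+P_{i+1}$.

Given an index $i$, use $SL_3(\mathbb Z)$ to arrange that
$$D_0=P_i+P_{i+1},\qquad D_1=P_{i+1},\qquad D_2=P_{i-1}.$$
Then $D_3=P_i+q_6P_{i-1}$. Replace the vertex $P_i$ by $D_3,\dots,D_{10}$.

In an affine section, three consecutive sides of $D$ lie along the three sides of the triangle $P_{i-1}P_iP_{i+1}$, so $D$ lies in this triangle. The replacement rounds off the corner $P_i$ by a convex chain and leaves the angles at $P_{i\pm1}$ unchanged. It therefore preserves convexity. Consecutive determinants remain 1, since $D_3\equiv P_i$ modulo $P_{i-1}$ and $D_{10}\equiv P_i$ modulo $P_{i+1}$.

For the same reasons we may do this simultaneously at $r$ pairwise nonadjacent vertices, with independent parameters $t_1,\dots,t_r\in\{1,\dots,T\}$. We obtain $T^r$ polygons with $n_0+7r$ vertices. Their friezes are distinct, since each inserted 10-gon occupies a fixed block of ten consecutive vertices.

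The coordinates of $D_a$ in the fixed basis $P_{i-1},P_i,P_{i+1}$ are $[D_b,D_{b+1},D_a]$ for $b=0,1,2$. These are zero or entries of $F_t$. So are the values of the linear form $[D_a,D_{a+1},\cdot\,]$ on the fixed basis $D_0,D_1,D_2$. Hence all vertices of the new polygon, and all linear forms of its sides, have size $O(T^{16})$. Its frieze therefore has height $O(T^{32})$.

If $r=1$, the height is $O(T^{16})$. Indeed, a side and a vertex either both belong to $D$, or one of them is independent of $t$.

Now take $n_0=m+4-7r$, with $r=1$ or $r=\lfloor(m+4)/9\rfloor$. In both cases $n_0\ge\max(3,2r)$, so the construction applies. It gives $N_m(H)\gg H^{\gamma_m}$, which completes the proof of Theorem B. ∎

## 5. Width five: moves and a key estimate

From now on $m=5$ and $n=9$, so $q_{j+18}=q_j$.

**Lemma 3.** *Each $\nu_c$ is an involution of the set of friezes of width 5, and it preserves unitarity.*

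*Proof.* Shifts preserve unitarity [MG] and conjugate the three moves into each other, so we may take $c=1$. For $i\equiv0\pmod3$, use (2) to define
$$W_i=q_{2i+5}V_{i+1}-V_i=q_{2i+6}V_{i+2}-V_{i+3}.$$
Put $(V'_i,V'_{i+1},V'_{i+2})=(V_{i+1},W_i,V_{i+2})$. The two formulas for $W_i$ show that consecutive determinants of $V'$ equal 1.

Discard the facets $V_1V_2$, $V_4V_5$, $V_7V_8$ of the cone of $V$. By duality, the other six facets bound a pointed hexagonal cone. Its rays are $V_0,W_0,V_3,W_3,V_6,W_6$; the signs are correct because $[W_i,V_{i+3},V_{i+4}]>0$. The vectors $V_1,V_2,V_4,V_5,V_7,V_8$ lie in the interiors of its six facets. Thus $V'$ is obtained by cutting off the corners $V_0,V_3,V_6$, and it is convex.

By (2),
$$V_3'=r_7V_2'-q_8V_1'+V_0',\qquad V_4'=q_{11}V_3'-q_6V_2'+V_1',\qquad V_5'=q_9V_4'-r_{10}V_3'+V_2',$$
and likewise in the other two blocks. So the frieze of $V'$ is $\nu_1F$ shifted by one column. The formula defining $\nu_1$ shows that it is an involution.

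Finally, $V\mapsto V'$ is one of Fraser's braid generators. These permute the clusters of $\mathrm{Gr}(3,9)$ up to Laurent monomials in consecutive minors [Fr], and so preserve unitarity. ∎

We next need some facts about the equation
$$e(k-1)+e(k+1)=z_ke(k)\qquad(k\in\mathbb Z).\tag{7}$$
For two solutions, the Wronskian $\omega(u,v)=u(k+1)v(k)-u(k)v(k+1)$ is independent of $k$.

**Lemma 4.** *Let $(z_k)$ be integers with period $p\le6$, and suppose (7) has two non-proportional positive solutions. Then it has positive solutions $e^\pm$ with*
$$\omega(e^+,e^-)=1,\qquad e^\pm(k+p)=\lambda^{\pm1}e^\pm(k),\qquad\lambda>2.$$
*There is an absolute constant $K$ such that:*

*(a) $1<e^+(k+1)e^-(k)\le K$;*

*(b) $\lambda\le z_1\cdots z_p\le K^p\lambda$;*

*(c) if $\tau_k>0$ is $p$-periodic and $z_k\ge\tau_k+1/\tau_{k+1}$ for all $k$, then $\log\lambda\ge|\log(\tau_1\cdots\tau_p)|$.*

*Proof.* The nonnegative solutions form a closed pointed two-dimensional cone, and its nonzero elements are strictly positive. Translation by $p$ preserves this cone and has determinant 1. So the boundary rays are spanned by eigenvectors $e^\pm$ with eigenvalues $\lambda^{\pm1}$, where $\lambda\ge1$.

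If $\lambda=1$, then $e^\pm$ are periodic and $e^+-\varepsilon e^-$ is positive for small $\varepsilon>0$, which is impossible. So $\lambda>1$. The trace $\lambda+\lambda^{-1}$ is an integer, and hence $\lambda>2$. The ratio $e^+/e^-$ is monotone and tends to infinity, so $\omega(e^+,e^-)>0$. We scale this Wronskian to 1.

(a) The lower bound follows from $\omega=1$. We bound $e^+(k)e^-(l)$ for $|k-l|\le1$ by induction on $p$.

Suppose first that all $z_k\ge2$, as is the case when $p=1$. Then $e^\pm$ are convex, $e^+$ increases and $e^-$ decreases. Put $\Delta_k=e^+(k+1)-e^+(k)$. Since $\lambda>1$, some $j\in(k-p,k]$ has $z_j\ge3$, and then $\Delta_j\ge e^+(j)$. Therefore $e^+(k+1)\le(p+1)\Delta_k$. Also
$$1=\Delta_ke^-(k)+e^+(k)\bigl(e^-(k)-e^-(k+1)\bigr)\ge\Delta_ke^-(k).$$
Thus $e^+(k+1)e^-(k)\le p+1$, and monotonicity bounds the other products.

Otherwise some $z_j=1$. The vectors $E_k=(e^+(k),e^-(k))$ then satisfy $E_j=E_{j-1}+E_{j+1}$. Delete all $E_k$ with $k\equiv j\pmod p$. Consecutive remaining vectors are still bases of the same lattice, with the same orientation. They therefore satisfy an integer equation (7) of period $p-1$. Restoring the deleted vectors multiplies the inductive bound by at most 4.

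(b) Multiply the following inequalities over a period:
$$\frac{e^+(k+1)}{e^+(k)}\le z_k=e^+(k+1)e^-(k-1)-e^+(k-1)e^-(k+1)\le K\frac{e^+(k+1)}{e^+(k)}.$$

(c) Choose $v>0$ with $v(k-1)/v(k)=\tau_k$. Then $v(k+p)=\mu v(k)$ with $\mu=(\tau_1\cdots\tau_p)^{-1}$, and $v(k-1)+v(k+1)\le z_kv(k)$. Hence $w_k=v(k+1)e^+(k)-v(k)e^+(k+1)$ is nonincreasing, and $w_{k+p}=\mu\lambda w_k$.

If $\mu>\lambda$, this forces $w_k\le0$. Then $v/e^+$ is nonincreasing, which contradicts $\mu>\lambda$. So $\mu\le\lambda$. Reversing $k$ gives $\mu^{-1}\le\lambda$. ∎

### Strands

The *strands* of a frieze are the three 6-periodic sequences $(q_{3k+c})_k$, considered up to shift. A move replaces one strand and keeps the other two.

Fix a strand of $F$. After a shift we may assume it is $z_k=q_{3k}$. For $i\in\mathbb Z$, let $u_i$ be the solution of (7) with
$$u_i(i)=q_{3i+2},\qquad u_i(i+1)=q_{3i+1}.$$
Then $u_i(i-1)=r_{3i+1}$, $u_i(i+2)=r_{3i+2}$, and $u_{i+6}(k+6)=u_i(k)$.

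For $d\in\mathbb Z$, let $F^{(d)}$ have first row
$$z_k,\quad u_{k-d}(k+1),\quad u_{k-d}(k)\qquad\text{in columns }3k,\ 3k+1,\ 3k+2.\tag{8}$$
Then $F^{(0)}=F$, and by (7), $F^{(d+1)}$ is $\nu_2F^{(d)}$ shifted by two columns. So, up to shifts, the $F^{(d)}$ are the successive friezes reached from $F$ by moves that keep $z$. In particular every $u_i(k)$ is a positive integer. The strands of $F^{(d)}$ are $z$, $S_d$ and $S_{d+1}$, where
$$S_d=(u_i(i+d))_{i\in\mathbb Z}.$$
Finally put $\xi_i=f_{3,3i+3}$. This sequence is 3-periodic by (3).

**Lemma 5.** *Lemma 4 applies to every strand $z$, with $p=6$, and $\xi_0\xi_1\xi_2\ge\lambda$. We have $u_i=\alpha_ie^++\beta_ie^-$ with $\alpha_i,\beta_i>0$ and $\alpha_{i+6}=\alpha_i/\lambda$. There is an absolute constant $C>1$ such that the numbers $A(i,k)=\alpha_ie^+(k)$ satisfy*
$$A(i,k)+\frac1{A(i+1,k+1)}\ \le\ u_i(k)\ \le\ A(i,k)+\frac C{A(i+1,k+1)}.\tag{9}$$

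*Proof.* Formula (4) with $k=2$ gives $\xi_i=q_{3i+5}r_{3i+2}-q_{3i+4}q_{3i+1}+1$, that is,
$$\omega(u_i,u_{i+1})=\xi_i-1.\tag{10}$$
Formula (4) with $k=3$ and its mirror image, combined with (3), give
$$r_{3i+13}=q_{3i+7}\xi_i-q_{3i+6}r_{3i+2}+q_{3i+1},$$
$$r_{3i+2}=q_{3i+8}\xi_i-q_{3i+9}r_{3i+13}+q_{3i+14}.$$
These say that
$$u_i+u_{i+4}=\xi_iu_{i+2}\tag{11}$$
holds at $k=i+3$ and at $k=i+2$. It therefore holds identically.

If all $u_i$ were proportional, (10) would give $\xi_i=1$ for all $i$. Then (11) would give $u_{i+6}=-u_i$, contradicting positivity. So Lemma 4 applies. Since $u_i(k)\ge1$ for all $k\in\mathbb Z$, both $\alpha_i$ and $\beta_i$ are positive. Periodicity gives $\alpha_{i+6}=\alpha_i/\lambda$ and $\beta_{i+6}=\lambda\beta_i$.

By (11), the sequences $(\alpha_{2j})$ and $(\beta_{2j})$ solve an equation (7) of period 3 whose coefficients are the $\xi_i$. Their multipliers are $\lambda^{\mp1}$. Computing the trace and applying Lemma 4(b), we get
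$$\lambda+\lambda^{-1}=\xi_0\xi_1\xi_2-\xi_0-\xi_1-\xi_2,\qquad\lambda\le\xi_0\xi_1\xi_2\le K^3\lambda .$$

From (10) and (11), $\omega(u_{i+1},u_{i+4})=\xi_i\xi_{i+1}-1$, and then
$$\omega(u_{i+1},u_{i+6})=\xi_{i+2}(\xi_i\xi_{i+1}-1)-(\xi_{i+1}-1)=\lambda+\lambda^{-1}+\xi_i+1 .$$
In the basis $e^\pm$, this identity and (10) read
$$\lambda\alpha_{i+1}\beta_i-\lambda^{-1}\alpha_i\beta_{i+1}=\lambda+\lambda^{-1}+\xi_i+1,\qquad\alpha_i\beta_{i+1}-\alpha_{i+1}\beta_i=\xi_i-1 .$$
Solving gives
$$\alpha_{i+1}\beta_i=\frac{\lambda+\xi_i}{\lambda-1}\in\bigl(1,\ 2(1+K^3)\bigr].$$
Since $\beta_ie^-(k)\,A(i+1,k+1)=\alpha_{i+1}\beta_i\,e^+(k+1)e^-(k)$, Lemma 4(a) gives (9) with $C=2K(1+K^3)$. ∎

For fixed $d$, the sequence $A(i,i+d)$ is 6-periodic in $i$, and
$$\Pi_d:=\prod_{i=1}^6A(i,i+d)=\lambda^d\,\Pi_0.\tag{12}$$

## 6. Finitely many orbits

We bound one entry, then two entries, and then the whole frieze.

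**Step 1.** *Every orbit contains a frieze with a first-row entry at most $M=(1+C)^{12}$.*

Among all strands of all friezes in the orbit, choose $z$ with the least product $P=z_1\cdots z_6$. By (12) we can choose $d$ with $\lambda^{-1/2}\le\Pi_d\le\lambda^{1/2}$. Put $\tau_i=A(i,i+d)$.

If all $\tau_i\ge1$, then (9) gives $u_i(i+d)\le(1+C)\tau_i$. If all $\tau_i\le1$, it gives $u_i(i+d)\le(1+C)/\tau_{i+1}$. In either case, minimality and Lemma 4(b) give
$$P\le\prod_{i=1}^6u_i(i+d)\le(1+C)^6\lambda^{1/2}\le(1+C)^6P^{1/2},$$
so $P\le M$. In the remaining case, periodicity gives an $i$ with $\tau_i\le1\le\tau_{i+1}$, and then $u_i(i+d)\le1+C$.

**Step 2.** *Up to shift and reflection, every orbit contains a frieze with $a_1\le M$ and $\min(b_1,b_5)\le4CM$.*

Shift the frieze from Step 1 so that $q_0\le M$, and now take $z_k=q_{3k}$. Let $(k_i)_{i\in\mathbb Z}$ enumerate $\mathbb Z\setminus6\mathbb Z$ in increasing order, and put $\tau_i=A(i,k_i)$. Since $k_{i+30}=k_i+36$, we have $\tau_{i+30}=\lambda\tau_i$.

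When $6\mid k$, equation (7) gives $e^+(k+1)\le Me^+(k)$. So (9) yields
$$1\le u_i(k_i)\le\tau_i+CM/\tau_{i+1}\qquad\text{for all }i.$$
Let $i$ be the largest index with $\tau_i\le\frac12$. The inequality forces $\tau_{i+1}\le2CM$. Also $\tau_{i+1},\tau_{i+2}>\frac12$. Hence both $u_i(k_i)$ and $u_{i+1}(k_{i+1})$ are at most $4CM$.

One of $k_i,k_{i+1}$ is not congruent to 3 modulo 6. By periodicity, $u_l(k)\le4CM$ for some $l$ and some $k\in\{1,2,4,5\}$. By (8), this number occurs in column $3k+2$ of $F^{(k-l)}$ and in column $3k-2$ of $F^{(k-l-1)}$.

So some $F^{(d)}$ has $q_0\le M$ and one of $q_1,q_8,q_{10},q_{17}$ at most $4CM$. By (3), these four entries are $f_{1,1},f_{5,-1},f_{5,1},f_{1,-1}$. Reflecting if necessary proves the claim.

**Step 3.** *Only finitely many friezes satisfy the bounds of Step 2.*

Freeze the two bounded variables. The quiver on the other eight vertices has mutation type $E_8$, as we now check.

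If $a_1,b_1$ are frozen, it is the grid $Q_4$, for which this is well known [Sc, MG].

If $a_1,b_5$ are frozen, mutate at $a_3,b_4,a_2$. This gives the cycle
$$a_2\to b_3\to b_4\to a_4\to a_3\to a_2$$
together with $b_1\leftarrow b_2\to a_2$ and $a_5\to a_4$. Next mutate at $b_3,b_4,a_5,a_4,a_5$. The result is the tree with centre $a_4$ and arms $(a_3)$, $(b_4,b_3)$, $(a_5,a_2,b_2,b_1)$, which is $E_8$.

We now use Muller's averaging argument [Mu], allowing bounded coefficients. Mutate to a bipartite orientation of $E_8$, and then mutate the two colour classes alternately. By (C4), this sequence of seeds is periodic. Each exchange relation has the form
$$X_iX_i'=R\prod_{j\sim i}X_j+R',$$
where $R,R'$ belong to a fixed finite set of monomials in the two frozen variables.

On our friezes, all cluster variables are at least 1 and $R,R'$ are bounded. Let $L_i\ge0$ be the average of $\log X_i$ over a period. Then
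$$2L_i-\sum_{j\sim i}L_j\le C'$$
for an absolute constant $C'$. Multiply by $L_i$ and sum over $i$. Since the Cartan matrix of $E_8$ is positive definite, the $L_i$ are bounded.

Thus the ten variables of a fixed cluster take bounded positive integer values. These values determine the frieze, which proves Step 3.

A finite set of friezes has finitely many shifts and reflections. Steps 1–3 therefore show that there are finitely many $G$-orbits. ∎

## 7. Counting in an orbit

We follow the norm method that McShane and Rivin [MR] introduced for simple geodesics on a punctured torus, which also yields Zagier's count of Markov triples [Za].

Fix a frieze $F$. Implied constants in this section may depend on $F$. The vertices of the Farey tessellation are the pairs $\pm\mathbf v$ of primitive vectors in $\mathbb Z^2$, and two are adjacent when their determinant is $\pm1$. Identify its dual tree with the Cayley graph of $G$.

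Each triangle then carries a frieze in the orbit of $F$. We attach the three strands to its vertices, choosing the identification so that crossing an edge replaces the strand at the opposite vertex. Each vertex thus carries a well-defined strand. If $\mathbf c$ carries $z$, then its successive neighbours $\mathbf a+d\mathbf c$ carry the strands $S_d$, up to translating and reversing the index $d$.

Let $\lambda(\mathbf v)$ be the multiplier of the strand at $\mathbf v$, and put $\ell(\mathbf v)=\frac16\log\lambda(\mathbf v)$.

**Lemma 6.** *The function $\ell$ extends to a norm $\|\cdot\|$ on $\mathbb R^2$.*

*Proof.* By (9), (12) and Lemma 4(c), the logarithm of the multiplier of $S_d$ is at least $|\log\Pi_0+d\log\lambda|$. Adding two such inequalities gives
$$\ell(\mathbf a)+\ell(\mathbf a+d\mathbf c)\ge|d|\,\ell(\mathbf c)\qquad(\det(\mathbf a,\mathbf c)=\pm1,\ d\in\mathbb Z).\tag{13}$$

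Subdivide the four quadrants $N$ times by inserting sums of adjacent generators. Let $\ell_N$ be linear on each resulting cone and equal to $\ell$ on the generators. Three consecutive generators satisfy $\mathbf a+\mathbf a'=d\mathbf c$ for some integer $d$. As $\ell$ is even, (13) gives $\ell(\mathbf a)+\ell(\mathbf a')\ge d\,\ell(\mathbf c)$. This says that $\ell_N$ is convex across the ray $\mathbf c$. Hence $\ell_N$ is a norm.

The sequence $\ell_N$ is eventually constant at each rational point, so it converges to a seminorm extending $\ell$. A degenerate seminorm on $\mathbb R^2$ is the absolute value of a linear form, and has infimum 0 on primitive vectors. This is excluded by $\lambda(\mathbf v)>2$. ∎

A primitive vector $\mathbf v$ off the axes is the sum of its two Farey parents $\mathbf v',\mathbf v''$, which lie in the same closed quadrant as $\mathbf v$. The map $\pm\mathbf v\mapsto\{\mathbf v,\mathbf v',\mathbf v''\}$ is a bijection onto the Farey triangles. Let $F_{\mathbf v}$ be the frieze on this triangle. The inequality $\xi_0\xi_1\xi_2\ge\lambda$ of Lemma 5 gives
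$$\log h(F_{\mathbf v})\ge2\|\mathbf v\|.\tag{14}$$
Each frieze of the orbit occurs on exactly $|\operatorname{Stab}_GF|$ triangles. So (14) shows that this stabilizer is finite.

We now show that (14) is nearly an equality for most $\mathbf v$. Let $\psi(\mathbf v)$ be the logarithm of the largest entry of the strand at $\mathbf v$. Since $q_j<q_{j-1}q_{j+1}$, Farey neighbours satisfy
$$\psi(\mathbf a+\mathbf b)\le\psi(\mathbf a)+\psi(\mathbf b).\tag{15}$$
In particular $\psi(\mathbf v)=O(\|\mathbf v\|)$.

Next, $r_j<q_{j-1}q_{j+1}$, and (4) gives $f_{3,j}\le q_{j-2}q_jq_{j+2}$. By (3), every entry is therefore at most a product of one entry from each strand. Consequently
$$\log h(F_{\mathbf v})\le2\bigl(\psi(\mathbf v')+\psi(\mathbf v'')\bigr).\tag{16}$$

Let $\mathbf a,\mathbf c$ be Farey neighbours in one closed quadrant, with $\mathbf a$ no longer than $\mathbf c$ in the Euclidean norm. Lemma 5 gives $u_i(k\pm6)\le\lambda u_i(k)$, so
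$$\psi(\mathbf a+(d+6)\mathbf c)\le\psi(\mathbf a+d\mathbf c)+6\|\mathbf c\|.$$
It follows that, uniformly in $\mathbf a$, $\mathbf c$ and $d\ge0$,
$$\psi(\mathbf a+d\mathbf c)\le(d+O(1))\|\mathbf c\|.\tag{17}$$

Consider the cone spanned by $\mathbf a+d\mathbf c$ and $\mathbf a+(d+1)\mathbf c$. Let $L$ be the linear form that agrees with $\psi$ on these two generators. By (15), $\psi\le L$ on the primitive vectors of the cone. If $\mathbf v$ is a primitive vector in the open cone, its parents lie in the closed cone. So (16) gives $\log h(F_{\mathbf v})\le2L(\mathbf v)$.

Write $\mathbf v=s\mathbf a+s'\mathbf c$, where $s>0$ and $s'\ge ds$. By (17) and the triangle inequality,
$$L(\mathbf v)\le(s'+O(s))\|\mathbf c\|,\qquad\|\mathbf v\|\ge(s'-O(s))\|\mathbf c\|.$$
So for each $\varepsilon>0$ there is a $d_0$ such that, in all these open cones with $d\ge d_0$,
$$\log h(F_{\mathbf v})\le(2+\varepsilon)\|\mathbf v\|.\tag{18}$$

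Suppose an irrational slope has consecutive convergents $\mathbf a,\mathbf c$ followed by the partial quotient $d$. Then it lies in the open cone just considered. Almost every real number has unbounded partial quotients. Hence finitely many cones satisfying (18) cover all but $\varepsilon$ of the area of the unit ball $B_F$ of the norm.

Primitive vectors have density $6/\pi^2$ in the dilates of any sector of $B_F$. We count pairs $\pm\mathbf v$, using (14) for the upper bound and (18) for the lower bound, and let $\varepsilon\to0$. This gives
$$\#\{F'\in GF:\ h(F')\le H\}\ \sim\ \frac{3\operatorname{area}(B_F)}{4\pi^2\,|\operatorname{Stab}_GF|}\,(\log H)^2 .\tag{19}$$

**End of the proof of Theorem A.** Summing (19) over the finitely many orbits gives $c$. By Lemma 3, the unitary friezes form a nonempty union of orbits, and summing over these gives $c'>0$. To prove $c'<c$, it remains to exhibit one non-unitary frieze.

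By the gluing theorem of [MG], there is a frieze whose columns 0 and 1 both equal $(2,2,1,1,1)$. Suppose it were unitary, with cluster $\mathcal C$. By Lemma 1, $\mathcal C$ contains $a_k,b_k$ for $k=3,4,5$. By (C3), it is reached from the initial seed by mutating only at $a_1,b_1,a_2,b_2$.

With the other six variables equal to 1, these are the mutations of $Q_2$. So the frieze of width 2 whose interior entries all equal 2 would be unitary. It is shown in [MG] that it is not. Hence $c'<c$. ∎
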